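\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\ov}{\overline}
\DeclareMathOperator{\gen}{gen}

\title{Dirac's Theorem in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirac proved that among any $n$ non-collinear points in the plane, some point lies on at least $\sqrt n$ of their connecting lines. We ask what remains of this in a finite metric space. The \emph{line generated} by two points $x,y$ consists of $x$, $y$ and all points $z$ for which the triangle $xyz$ is degenerate. We prove that if no line contains all $n$ points, then some point lies on at least $(\frac12-o(1))\sqrt n$ lines. This is best possible up to a constant factor, although in the plane the true order is linear. A point may lie on lines that it does not generate. We show that some point always generates $\Omega(\log n)$ lines, and that this is best possible as well. Both lower bounds hold in every pseudometric betweenness.
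\end{abstract}

\section{Introduction}

Three classical theorems describe the lines determined by $n$ non-collinear points in the plane. Some line contains exactly two of the points (Sylvester and Gallai). There are at least $n$ lines (de Bruijn and Erd\H{o}s \cite{dBE}). Some point lies on at least $\sqrt n$ of the lines (Dirac \cite{Di}). The last bound was raised to $\Omega(n)$ by Beck \cite{Be} and by Szemer\'edi and Trotter \cite{ST}. Their result is known as the weak Dirac theorem, and Han \cite{Ha} obtained the constant $1/3$ in it.

Lines can be defined in terms of distances alone, so one may ask which of these theorems hold in every finite metric space. This program was begun by Chv\'atal, and his survey \cite{Ch} tells its history. For the first theorem the answer is due to Chen \cite{Che}: it holds, provided lines are replaced by their closures. For the second, Chen and Chv\'atal \cite{CC} conjectured that an $n$-point metric space has at least $n$ lines unless some line is \emph{universal}, i.e., contains every point. Aboulker, Chen, Huzhang, Kapadia and Supko \cite{ACHKS} proved that there are $\Omega(\sqrt n)$ lines, and Huang \cite{Hu} improved this to $\Omega(n^{2/3})$. Beaudou et al.\ \cite{BBC} raised the same question for \emph{pseudometric betweenness}, where only Menger's order axioms \cite{Me} are assumed. In that generality the bound in \cite{ACHKS} is $\Omega(n^{2/5})$.

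This paper deals with the third theorem, whose metric version has, as far as we know, not been studied before. In a metric space two points on a line need not generate that line, so there are two ways to read Dirac's statement. One can count the lines that \emph{contain} a point, or the lines that it \emph{generates} with other points. We determine the order of magnitude in both cases.
\begin{itemize}
\item Dirac's theorem holds up to a constant factor. If there is no universal line, some point lies on at least $(\frac12-o(1))\sqrt n$ lines (Theorem~\ref{thm:dirac}).
\item The weak Dirac theorem fails. There are metric spaces with no universal line in which every point lies on $O(\sqrt n)$ lines (Proposition~\ref{prop:pencils}).
\item For generated lines the answer is logarithmic. Some point generates at least $(\frac13-o(1))\log_2 n$ lines (Theorem~\ref{thm:log}), and it can happen that no point generates more than $2\lceil\log_2 n\rceil-1$ (Proposition~\ref{prop:ladder}).
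\item The lower bounds use only Menger's axioms. In particular, the bound on the total number of lines in a pseudometric betweenness rises from $\Omega(n^{2/5})$ to $\Omega(n^{1/2})$ (Corollary~\ref{cor:total}).
\end{itemize}

The earlier work closest to ours is \cite{ACHKS}. From it we take the partial order defined by a base point, and the way to bound antichains whose members generate a common line with that point. There, a long chain in this order yields many lines, but these lines need not have a point in common. Since the known bounds on the total number of lines are sublinear, averaging does not produce a point on many lines either. Our tool for making lines concurrent is a \emph{link}, a pair of points with exactly one point between them. We show that if a point lies on few lines, then almost every point is the center of a link that generates one of these lines. We then show that a line generated by many links forces many lines through \emph{every} point outside it.

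We do not settle the conjecture of Chen and Chv\'atal, and for the total number of lines in a metric space Huang's bound is stronger than what follows from our results.

\section{Definitions}

Throughout, $V$ is a set of $n\ge 3$ points. Given a metric $\rho$ on $V$, we write $[xyz]$, and say that $y$ is \emph{between} $x$ and $z$, if the three points are distinct and $\rho(x,y)+\rho(y,z)=\rho(x,z)$. This relation has the following properties \cite{Me}.
\begin{itemize}
\item[(M0)] If $[xyz]$, then $x,y,z$ are distinct.
\item[(M1)] If $[xyz]$, then $[zyx]$.
\item[(M2)] If $[xyz]$, then $[yxz]$ does not hold.
\item[(M3)] If $[wxy]$ and $[wyz]$, then $[wxz]$ and $[xyz]$.
\end{itemize}
Any ternary relation on $V$ with these four properties is a \emph{pseudometric betweenness}, or a \emph{betweenness} for short. Three points are \emph{collinear} if one of them is between the other two. By (M1) and (M2), at most one of them is.

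\begin{definition}
The \emph{line generated} by two distinct points $x,y$ is
\[\ov{xy}=\{x,y\}\cup\{z: x,y,z\text{ are collinear}\}.\]
Lines are subsets of $V$, and a line is \emph{universal} if it equals $V$. We denote by $\deg(x)$ the number of lines that contain $x$, and by $\gen(x)$ the number of distinct lines $\ov{xy}$ with $y\ne x$. We put
\[\Delta=\max_x\deg(x),\qquad \Gamma=\max_x\gen(x).\]
\end{definition}

Note that $\gen(x)\le\deg(x)$. We will look at $V\setminus\{a\}$ from a base point $a$, using the following terms.
\begin{itemize}
\item We write $x<_a y$ if $[axy]$. By the axioms this is a partial order.
\item Two points $x,y$ are \emph{opposite at $a$} if $[xay]$.
\item Two points $x,y$ are in the same \emph{class at $a$} if $\ov{ax}=\ov{ay}$. There are $\gen(a)$ classes.
\end{itemize}
Thus a point $y\neq a$ belongs to $\ov{ax}$ if and only if it is comparable to $x$ (possibly equal to it) or opposite to $x$. In particular, any two points in the same class are comparable or opposite.

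\begin{definition}
A \emph{link} is a triple $(u,x,v)$ in which $x$ is the one and only point between $u$ and $v$. We call $x$ the \emph{center} of the link, $u$ and $v$ its \emph{ends}, and $\ov{uv}$ its \emph{line}.
\end{definition}

\section{Some Examples}

In the plane $\deg$ and $\gen$ coincide. They already differ in the $5$-cycle with its graph metric, where every point generates four lines and lies on seven.

A projective plane of order $q$ gives rise to a betweenness: order each of its lines arbitrarily, and let $[xyz]$ mean that $x,y,z$ lie on a common line, with $y$ in the middle. The lines of this betweenness are those of the plane, so $n=q^2+q+1$ and $\Delta=q+1$. The next example attains the same order of magnitude with a metric, and for every $n\ge6$.

\begin{proposition}\label{prop:pencils}
For all $2\le k\le n/3$ there is an $n$-point metric space with no universal line in which $\Delta\le n/k+3k-3$, and all but $k$ points lie on fewer than $3k$ lines. In particular, for every $n\ge 6$ there is such a space with $\Delta\le 2\sqrt{3n}$.
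\end{proposition}

\begin{proof}
Take $k$ points $w_1,\dots,w_k$, and split the others as evenly as possible into sets $C_1,\dots,C_k$, so that $2\le |C_i|\le n/k$. Give the points of $C_i$ the heights $h=1,2,\dots,|C_i|$, and put $h(w_i)=0$. With $D=3n$, define the distance between distinct points by
\[
\rho(x,y)=
\begin{cases}
|h(x)-h(y)| & \text{if $x,y\in C_i$ for some $i$,}\\
D & \text{if one point is $w_i$ and the other is in $C_i$,}\\
D+h(x)+h(y) & \text{otherwise.}
\end{cases}
\]
If no two points of a triple are in the same $C_i$, then its three distances lie in $[D,2D)$, and all its triangle inequalities are strict. If $x,y\in C_i$ and $z\notin C_i$, then $\rho(x,y)<D$, and $|\rho(z,x)-\rho(z,y)|$ is $0$ when $z=w_i$ and is $\rho(x,y)$ otherwise. So $\rho$ is a metric, and a triple is collinear exactly when, for some $i$, it has at least two points in $C_i$ and does not contain $w_i$. The lines are therefore
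\[
V\setminus\{w_i\},\qquad C_i\cup C_j,\qquad \{w_i\}\cup C_j,\qquad \{w_i,w_j\},\qquad \{w_i,x\},
\]
where $i\ne j$ and $x\in C_i$. None of them is universal. A point of $C_i$ lies on at most $k+2(k-1)+1=3k-1$ lines, and $w_i$ lies on at most $3(k-1)+|C_i|$. For the last statement take $k=\lceil\sqrt{n/3}\rceil$.
\end{proof}

The number of lines that a point generates can be far smaller.

\begin{proposition}\label{prop:ladder}
For every $n\ge3$ there is an $n$-point metric space with no universal line in which $\Gamma\le 2\lceil\log_2 n\rceil-1$.
\end{proposition}

\begin{proof}
Let $V=A\cup B$, where $A=\{a_i: 0\le i<\lceil n/2\rceil\}$ and $B=\{b_j: 0\le j<\lfloor n/2\rfloor\}$. A \emph{dyadic interval} is a set of the form $\{r2^h,\dots,(r+1)2^h-1\}$. Let $J(i,j)$ be the smallest dyadic interval that contains $i$ and $j$, and let $2^{h(i,j)}$ be its size. For our indices, $0\le h(i,j)<K$, where $K=\lceil\log_2 n\rceil$. Define
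\[
\rho(a_i,a_j)=\rho(b_i,b_j)=K|i-j|,\qquad \rho(a_i,b_j)=Kn+K|i-j|-h(i,j).
\]
Triples inside $A$ or inside $B$ are collinear. Consider a triple $a_i,b_j,b_{j'}$. Both distances from $a_i$ are at least $Kn>\rho(b_j,b_{j'})$, so we need only compare
\[\delta=|\rho(a_i,b_j)-\rho(a_i,b_{j'})|\]
with $K|j-j'|$. If $i$ lies strictly between $j$ and $j'$, then
\[\delta<K(|j-j'|-2)+K<K|j-j'|,\]
and $i\in J(j,j')$. Otherwise, say $j$ is closer to $i$ than $j'$ is. Then $h(i,j)\le h(i,j')$, and
\[\delta=K|j-j'|-\bigl(h(i,j')-h(i,j)\bigr)\le K|j-j'|.\]
Now $h(i,j)=h(i,j')$ says that $j$ and $j'$ lie in one half of some dyadic interval and $i$ lies in the other. This is the same as $i\notin J(j,j')$. Triples with two points in $A$ are symmetric. Hence $\rho$ is a metric, and
\[
a_i,b_j,b_{j'}\text{ are collinear}\iff i\notin J(j,j')\iff h(i,j)=h(i,j'),
\]
and likewise with $A$ and $B$ exchanged.

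We can now list the lines that $a_i$ generates.
\begin{itemize}
\item For $i'\ne i$, the line $\ov{a_ia_{i'}}$ is $A\cup\{b_j: j\notin J(i,i')\}$. It misses $b_{\min(i,i')}$.
\item For $j\ne i$, the line $\ov{a_ib_j}$ consists of the points of $A$ indexed by the half of $J(i,j)$ that contains $i$, and the points of $B$ indexed by the other half. It misses $a_j$.
\item The line $\ov{a_ib_i}$ is $\{a_i,b_i\}$.
\end{itemize}
For fixed $i$, a line of the first or second kind is determined by the value of $h$, which is one of $1,\dots,K-1$. So $\gen(a_i)\le 2K-1$, and the same count applies to the points of $B$. Finally, $\ov{b_jb_{j'}}$ misses $a_j$, so no line is universal.
\end{proof}

\section{Basic Properties of Classes and Links}

In this section we fix a betweenness on $V$ and a point $a$. The order $<$, opposition and classes all refer to $a$. Our aim is to show that when $\deg(a)$ is small, links are plentiful. We begin with some standard consequences of the axioms; compare \cite{ACHKS,Hu}.

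\begin{observation}\label{obs:basic}
\leavevmode
\begin{enumerate}[(i)]
\item If $x<y<z$, then $[xyz]$.
\item If $x<z$ and $[xyz]$, then $x<y<z$.
\item If $x$ is opposite to $y$ and $x'\le x$, then $x'$ is opposite to $y$.
\item If $y\in\ov{ax}$, and $x$ and $y$ have a common lower bound, then they are comparable.
\item Three pairwise opposite points are not collinear.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) is (M3). For (ii), apply (M3) to $[zyx]$ and $[zxa]$. For (iii) with $x'\neq x$, apply it to $[xx'a]$ and $[xay]$. If $x$ and $y$ in (iv) were opposite, then two applications of (iii) would make their common lower bound opposite to itself, contrary to (M0). For (v), suppose that $x,y,z$ are pairwise opposite and $[xyz]$. From $[xay]$ and $[xyz]$ we get $[ayz]$, which contradicts $[yaz]$.
\end{proof}

The next lemma is the argument used in \cite{ACHKS} for the $\Omega(n^{2/5})$ bound. We record, in addition, which points the resulting lines pass through.

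\begin{lemma}\label{lem:antichain}
If an antichain of size $t$ is contained in a single class, then $\binom t2\le\deg(a)$ and $t\le\Gamma+1$.
\end{lemma}

\begin{proof}
Its points are pairwise opposite, so no three of them are collinear. Hence its pairs generate $\binom t2$ distinct lines. All these lines contain $a$, and each point of the antichain generates $t-1$ of them.
\end{proof}

A class need not be convex in the order, but a point that interrupts it generates a smaller line.

\begin{lemma}\label{lem:sandwich}
If $x<y<z$ and $\ov{ax}=\ov{az}$, then $\ov{ay}\subseteq\ov{ax}$.
\end{lemma}

\begin{proof}
Let $p\in\ov{ay}\setminus\{a\}$. If $p\le y$, then $p<z$. If $p>y$, then $p>x$. If $p$ is opposite to $y$, then it is opposite to $x$, by Observation~\ref{obs:basic}(iii). In each case $p\in\ov{ax}=\ov{az}$.
\end{proof}

\begin{proposition}\label{prop:links}
Let $d=\deg(a)$. At least $n-1-4d(1+\sqrt{2d})$ points are centers of links whose lines contain $a$.
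\end{proposition}

\begin{proof}
Let $q$ be the number of points that are minimal in their class. There are at most $d$ classes, and by Lemma~\ref{lem:antichain} each has at most $1+\sqrt{2d}$ minimal points. So $q\le d(1+\sqrt{2d})$.

Suppose that $x$ is not maximal in its class. By Observation~\ref{obs:basic}(iv), the members of its class above $x$ form a chain. Let $x^+$ be the least of them, and draw an arc from $x$ to $x^+$. A point $y$ that is not minimal in its class has an incoming arc, namely from any point that is maximal among the members of its class below $y$. At each such $y$ keep one incoming arc and discard the rest. The remaining arcs partition $V\setminus\{a\}$ into $q$ directed paths, each inside one class. A point that is maximal in its class is the last point of its path, so there are at most $q$ such points.

Call a remaining arc $u\to v$ \emph{long} if there is a point $z$ with $u<z<v$. We claim that there are at most $q$ long arcs. For each long arc choose a maximal such $z$, so that $v$ covers $z$. It is enough to verify two statements.
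\begin{enumerate}[(1)]
\item \emph{The point $z$ is maximal in its class.}

Since $v=u^+$, the point $z$ is not in the class of $u$ and $v$. So $\ov{az}\subsetneq\ov{av}$, by Lemma~\ref{lem:sandwich}. Suppose that $z<z'$ and $\ov{az}=\ov{az'}$. Then $v\in\ov{az'}$, and $z$ is a common lower bound of $v$ and $z'$, so these two points are comparable. They are distinct, being in different classes. As $v$ covers $z$, we must have $z<v<z'$. But then Lemma~\ref{lem:sandwich} gives $\ov{av}\subseteq\ov{az}$, a contradiction.

\item \emph{Different long arcs yield different points $z$.}

Suppose that $u_1\to v_1$ and $u_2\to v_2$ yield the same $z$. Then $u_1<z<v_2$, so $v_2\in\ov{au_1}=\ov{av_1}$. Again $v_1$ and $v_2$ have the common lower bound $z$, so they are comparable. Both cover $z$, hence $v_1=v_2$. Only one arc into this point was kept, so $u_1=u_2$.
\end{enumerate}

Delete the long arcs. At most $2q$ paths remain, so at least $n-1-4q$ points are interior points of their paths. Let $x$ be one of them, with $u\to x\to v$. Then $[uxv]$, and $a\in\ov{uv}$ since $u<v$. Let $z$ be any point between $u$ and $v$. By Observation~\ref{obs:basic}(ii) we have $u<z<v$, and so $z\in\ov{au}=\ov{ax}$. The points $z$ and $x$ have the common lower bound $u$, so they are comparable. Neither $u\to x$ nor $x\to v$ is long, and therefore $z=x$. Thus $(u,x,v)$ is a link.
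\end{proof}

\section{Some Point Lies on Many Lines}

\begin{theorem}\label{thm:dirac}
In a betweenness on $n$ points with no universal line,
\[\Delta\ge\left(\tfrac12-o(1)\right)\sqrt n.\]
Moreover, $\deg(a)\cdot\Delta\ge n/11$ for every point $a$.
\end{theorem}

By Proposition~\ref{prop:pencils}, both statements are tight up to constant factors, even for metric spaces. For the second, the spaces with $k\le\sqrt n$ show this throughout the range from bounded $\deg(a)$ to $\deg(a)$ of order $\sqrt n$.

In view of Proposition~\ref{prop:links}, our task is to bound the number of links that share a line. We first note that, seen from any other point of its line, a link is entered at one end and left at the other.

\begin{observation}\label{obs:through}
Let $x$ be the center of a link with line $L$, and let $y\in L\setminus\{x\}$. Then the ends of the link can be named $p,p'$ so that $[yxp']$, and either $p=y$ or $[ypx]$.
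\end{observation}

\begin{proof}
If $y$ is an end, take $p=y$. Otherwise $y$ is collinear with the two ends and is not between them. So we can name them so that $p<_y p'$. By Observation~\ref{obs:basic}(ii), $p<_y x<_y p'$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $L$ be a line, and let $T$ be the set of centers of the links whose line is $L$. Then $|T|\le 4\deg(w)$ for every point $w\notin L$.
\end{lemma}

\begin{proof}
Note that $T\subseteq L$, so $w\notin T$. In this proof the order $<$ refers to the base point $w$.

We first show that $T$ contains no chain $x_1<x_2<x_3$. Suppose that it does, and take a link with center $x_2$ and line $L$. By Observation~\ref{obs:through} with $y=x_1$, one of its ends, $p$, is equal to $x_1$ or lies between $x_1$ and $x_2$. In either case $p<x_2$, by Observation~\ref{obs:basic}(ii). In the same way, with $y=x_3$, one of its ends, $\tilde p$, satisfies $x_2<\tilde p$. So $p$ and $\tilde p$ are the two ends, and $p<\tilde p$. This means that $w\in\ov{p\tilde p}=L$, a contradiction.

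It follows that $T$ is the union of two antichains, namely its minimal points and the rest. So it suffices to prove that $|A|\le2\deg(w)$ for every antichain $A\subseteq T$.

Suppose that $A$ meets $c$ classes at $w$, so that $c\le\deg(w)$. Two points of $A$ in the same class are opposite at $w$. Hence $A$ contains at least $|A|-c$ pairs that are opposite at $w$, and each such pair generates a line through $w$. We will show that these lines are distinct. This gives $|A|-c\le\deg(w)$, as required.

Let $\{x,x'\}\subseteq A$ be opposite at $w$. We observe:
\begin{equation}\label{eq:inside}
\text{every point $y\in A\cap\ov{xx'}$ other than $x$ and $x'$ lies between $x$ and $x'$.}\tag{$\ast$}
\end{equation}
Indeed, if, say, $[x'xy]$, then together with $[x'wx]$ axiom (M3) gives $[wxy]$. That is, $x<y$, which is impossible in an antichain.

Now suppose that a different opposite pair $\{y,y'\}\subseteq A$ generates the same line. If the pairs share a point, say $x'=y'$, then \eqref{eq:inside} gives both $[xyx']$ and $[yxx']$, contrary to (M2). So the four points are distinct, and by \eqref{eq:inside}
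\[[x'yx],\qquad [x'y'x],\qquad [yxy'].\]
By Observation~\ref{obs:through}, applied to a link centered at $x$ and to the point $x'\in L$, there is a point $p'$ with $[x'xp']$. We finish as in Huang's treatment of what he calls purple pairs \cite{Hu}. Combining $[x'xp']$ with the first two relations above, (M3) gives $[yxp']$ and $[y'xp']$. Thus $y,y',p'$ are pairwise opposite at $x$, and by Observation~\ref{obs:basic}(v) they are not collinear. So $p'$ belongs to $\ov{xx'}$ but not to $\ov{yy'}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
Fix a point $a$ and let $d=\deg(a)$. Each of the $d$ lines through $a$ misses some point. By Lemma~\ref{lem:main}, the links whose lines contain $a$ have at most $4d\Delta$ distinct centers. By Proposition~\ref{prop:links},
\[n\le 4d\Delta+4d\bigl(1+\sqrt{2d}\bigr)+1.\]
As $d\le\Delta$, this gives $n\le4\Delta^2+O(\Delta^{3/2})$, which is the first statement. The lines through $a$ cover $V$ and none is universal, so $d\ge2$. Then $4d(1+\sqrt{2d})+1\le7d^2$, and $n\le11d\Delta$.
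\end{proof}

\begin{corollary}\label{cor:total}
A pseudometric betweenness on $n$ points with no universal line has at least $(\frac12-o(1))\sqrt n$ lines.
\end{corollary}

\section{Some Point Generates Logarithmically Many Lines}

We now show that Proposition~\ref{prop:ladder} is optimal up to a constant factor.

\begin{theorem}\label{thm:log}
In a betweenness on $n$ points with no universal line, $n\le1+\Gamma(\Gamma+1)8^{\Gamma}$. In particular, $\Gamma\ge(\frac13-o(1))\log_2n$.
\end{theorem}

The idea is that an outside point cuts a long chain into few pieces, while a point on the chain can notice only few such cuts. A counting lemma shows that the chain is then at most exponentially long. Its recursion is familiar from Griewank's analysis of checkpointing \cite{Gr}.

\begin{lemma}\label{lem:tree}
Let $F$ be a rooted tree of depth at most $D$, whose vertices are linearly ordered so that each comes after its parent. Suppose that for every initial segment of the order, at most $W$ vertices outside the segment have their parent in it. Then $F$ has at most $\binom{W+D}{D}$ vertices.
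\end{lemma}

\begin{proof}
We use induction on $W+D$. The claim is clear if $F$ is a single vertex, as it must be when $W=0$ or $D=0$. Otherwise, among the subtrees rooted at the children of the root, let $F'$ be the one that contains the last vertex. It satisfies the hypothesis with $W$ and $D-1$. Consider an initial segment that ends at a vertex of $F\setminus F'$. It contains the root and misses the last vertex. So some vertex of $F'$ on the path between these two lies outside the segment and has its parent in it. Hence $F\setminus F'$ satisfies the hypothesis with $W-1$ and $D$, and
\[|F|\le\binom{W+D-1}{D-1}+\binom{W+D-1}{D}=\binom{W+D}{D}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Fix a point $a$. There are at most $\Gamma$ classes at $a$, so by Lemma~\ref{lem:antichain} every antichain of $<_a$ has at most $\Gamma(\Gamma+1)$ points. Let $p_1<_a\dots<_a p_S$ be a longest chain. Sorting the points by their height in the order covers $V\setminus\{a\}$ by $S$ antichains. So $n-1\le\Gamma(\Gamma+1)S$, and it suffices to prove that $S\le8^\Gamma$. By Observation~\ref{obs:basic}(i) and (ii), we have $[p_ip_jp_l]$ whenever $i<j<l$, and no point lies between two consecutive points of the chain.

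For $j<t<S$, call $t$ a \emph{drop for $j$} if $\ov{p_jp_t}\not\subseteq\ov{p_jp_{t+1}}$.

\begin{enumerate}[(1)]
\item \emph{There are at most $\Gamma-1$ drops for each $j$.}

The points $p_{j+1},\dots,p_S$ form a chain in the order based at $p_j$. If $t$ is a drop, then by Lemma~\ref{lem:sandwich} the line $\ov{p_jp_{t+1}}$ differs from all the lines $\ov{p_jp_{t'}}$ with $j<t'\le t$. So every drop accounts for a new line generated by $p_j$, in addition to $\ov{p_jp_{j+1}}$.
\end{enumerate}

Let $w$ be a point not on the chain. Call an interval of indices $[s,t]$ \emph{monotone} if $p_s,\dots,p_t$ is increasing or decreasing in $<_w$. By Observation~\ref{obs:basic}(ii), this happens if and only if $p_s$ and $p_t$ are comparable in $<_w$. Partition $[1,S]$ from left to right, each time taking the longest possible monotone interval. We call the parts \emph{$w$-blocks}.

\begin{enumerate}[(1)]
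\setcounter{enumi}{1}
\item \emph{There are at most $2\Gamma$ $w$-blocks.}

Since the blocks are as long as possible, their first points are pairwise incomparable in $<_w$. Those in the same class at $w$ are therefore pairwise opposite at $w$. Any three points of the chain are collinear, so by Observation~\ref{obs:basic}(v) each class at $w$ contains at most two first points.

\item \emph{If $[s,t]$ is a $w$-block with $t<S$, then $t$ is a drop for every $j$ with $s<j<t$.}

We have $w\in\ov{p_jp_t}$, because $p_j$ and $p_t$ are comparable in $<_w$. Suppose that also $w\in\ov{p_jp_{t+1}}$. If $p_j$ and $p_{t+1}$ were comparable in $<_w$, then $[j,t+1]$ would be a monotone interval that shares two indices with $[s,t]$. Their union would be monotone, contrary to the choice of $t$. So $[p_jwp_{t+1}]$.

If the block is increasing, then $[wp_sp_j]$. On the other hand, Observation~\ref{obs:basic}(ii) with base point $p_s$ gives $[p_sp_jw]$, a contradiction. If the block is decreasing, then $[p_jp_tw]$. Together with $[p_jwp_{t+1}]$, axiom (M3) gives $[p_twp_{t+1}]$, and we have seen that this is impossible.
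\end{enumerate}

We now build a directed graph on $\{0,1,\dots,S-1\}$. For each $1\le i<S$ choose a point $w_i\notin\ov{p_ip_{i+1}}$. Such a point exists because no line is universal, and it is not on the chain. For every $w_i$-block $[s,t]$ with $t<S$, draw an arc from $s-1$ to $t$. The points $p_i$ and $p_{i+1}$ are incomparable in $<_{w_i}$, so some $w_i$-block ends at $i$. By (2), the vertex $i$ can be reached from $0$ along at most $2\Gamma-1$ arcs.

Fix $c\ge0$, and consider an arc from $s-1$ to $t$ with $s-1\le c<t$. Either $t\in\{c+1,c+2\}$, or $s<c+2<t$, in which case $t$ is a drop for $c+2$, by (3). By (1), these arcs have at most $\Gamma+1$ distinct heads.

A breadth-first search tree from $0$, with the natural order on its $S$ vertices, thus satisfies the hypothesis of Lemma~\ref{lem:tree} with $D=2\Gamma-1$ and $W=\Gamma+1$. Hence $S\le\binom{3\Gamma}{\Gamma+1}\le8^\Gamma$.
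\end{proof}

\section{Open problems}

Our bounds determine the orders of magnitude but not the constants. Projective planes show that for pseudometric betweenness the constant in Theorem~\ref{thm:dirac} is off by a factor of at most $2$.

\begin{open}
Does Dirac's theorem hold with its original constant? That is, does every $n$-point metric space with no universal line have a point on at least $\sqrt n$ lines?
\end{open}

\begin{open}
The least possible value of $\Gamma$ in an $n$-point metric space with no universal line lies between $(\frac13-o(1))\log_2n$ and $(2+o(1))\log_2n$. What is the right constant?
\end{open}

In the spaces of Propositions~\ref{prop:pencils} and~\ref{prop:ladder}, some pairs of points are far apart and yet have no point between them. This cannot happen in an unweighted graph.

\begin{open}
How small can $\Delta$ and $\Gamma$ be in the metric of a connected $n$-vertex graph with no universal line?
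\end{open}

\end{document}
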